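\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\GL}{\mathrm{GL}(N,\mathbb{C})}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title[Eigenvalue Convergence for Brownian Motions on $\GL$]{A Short Proof of Eigenvalue Convergence for Brownian Motions on $\GL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brailovskaya, Cook, Kemp and Parraud that the eigenvalue distribution of Brownian motion on $\GL$ converges almost surely to the Brown measure of free multiplicative Brownian motion. One argument covers all parameters $|\zeta|\le\rho$, degenerate or not, and all initial conditions that converge in $*$-distribution.

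The main step is to apply It\^o's formula to a regularized log determinant while the regularization shrinks to $e^{-N^{5/4}}$. The It\^o correction contains a positive square, which absorbs both the cost of shrinking and the martingale fluctuations. No separate estimate on small singular values or operator norms is needed, nor any rate of convergence to the free limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that convergence of the eigenvalues of Brownian motion on $\GL$ follows from It\^o's formula and a few elementary facts about determinants.

The problem goes back to Biane \cite{Biane}, who found the large-$N$ limit of Brownian motion on $\mathrm U(N)$ and proposed free multiplicative Brownian motion as the corresponding limit for $\GL$. Convergence in $*$-distribution was proved by C\'ebron \cite{Cebron} and Kemp \cite{Kemp}, and strong convergence by Banna, Capitaine and C\'ebron \cite{BCC}. The Brown measure of the limit was computed by Driver, Hall and Kemp \cite{DHK}, and in greater generality in \cite{HoZhong,HallHo}. For non-normal matrices, these results do not determine the limiting eigenvalue distribution, because a single tiny singular value of $A-z$ can change $\frac1N\log|\det(A-z)|$ by a large amount; see the survey \cite{BC}.

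This obstacle was overcome for matrix random walks with bi-invariant steps in \cite{Lima}, and for the Brownian motions by Brailovskaya, Cook, Kemp and Parraud \cite{BCKP}. Theirs is the only earlier proof we know. It approximates a short increment of the process in operator norm by a shifted Gaussian matrix, using a random walk approximation and the $1/N^2$ expansion of \cite{Parraud} for moments of order $N^{2/3}$. It then bounds the smallest and the mesoscopic singular values, with a further argument for non-normal shifts of the GUE in the degenerate case. We prove their main theorem without any of these steps. We do not recover their quantitative estimates, which have independent interest.

\subsection{Brownian Motions on $\GL$}

Let $X,Y$ be independent Hermitian Brownian motions in $\M_N(\C)$, normalized by $\E[X_{ij}(t)X_{kl}(t)]=\frac tN\delta_{il}\delta_{jk}$. Given $\rho>0$ and $\zeta\in\C$ with $|\zeta|\le\rho$, choose real $\alpha,\beta,\theta$ with $\rho=\alpha^2+\beta^2$ and $\zeta=e^{2\ii\theta}(\alpha^2-\beta^2)$. The \textbf{$(\rho,\zeta)$-Brownian motion} on $\GL$ is the solution of the It\^o equation
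\begin{equation}\label{eq.SDE}
dB=B\,dW+\frac\zeta2B\,dt,\qquad B(0)=I,\qquad\text{where } W=e^{\ii\theta}(\alpha X+\ii\beta Y).
\end{equation}
The standard Brownian motion has $(\rho,\zeta)=(1,0)$. The generator is degenerate when $|\zeta|=\rho$, and $\zeta=-\rho$ gives Brownian motion on $\mathrm U(N)$.

\subsection{Main Result}

For $A\in\M_N(\C)$ write $\tr A=\frac1N\sum_jA_{jj}$, and let $\mu_A=\frac1N\sum_j\delta_{\lambda_j(A)}$ be the empirical law of its eigenvalues. A $W^*$-probability space $(\A,\tau)$ is a von Neumann algebra with a faithful normal tracial state. Matrices $A^N$ \textbf{converge in $*$-distribution} to $a\in\A$ if $\tr P(A^N,A^{N*})\to\tau[P(a,a^*)]$ for every non-commutative polynomial $P$. We usually omit the index $N$.

\begin{theorem}[{\cite[Theorem 1.1]{BCKP}}]\label{thm.main}
Fix $\rho>0$, $|\zeta|\le\rho$ and $t>0$. For each $N$, let $B$ solve \eqref{eq.SDE}, and let $B_0$ be a random $N\times N$ matrix independent of $B$. Assume that almost surely $B_0$ converges in $*$-distribution to an operator $b_0$. Then almost surely $\mu_{B_0B(t)}$ converges weakly to the Brown measure of $b_0b(t)$, where $b$ is a free multiplicative $(\rho,\zeta)$-Brownian motion freely independent of $b_0$.
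\end{theorem}

The limiting objects are recalled in Sections \ref{sec.free} and \ref{sec.Brown}. The matrices of different sizes may be coupled in any way, and $B_0$ need not be invertible or bounded in norm.

Running $W$ at speed $1/\rho$ replaces $(\rho,\zeta,t)$ by $(1,\zeta/\rho,\rho t)$, and the same is true of the free process. \emph{From now on we therefore take $\rho=1$}, and we write $A_s=B_0B(s)$.

\subsection{Ideas of the Proof}

Let $m$ be the uniform probability measure on the unit disk, and write $|A|^2=A^*A$. For $z\ne0$ and $0\le\eps\le1$, define
\begin{equation}\label{eq.def}
S(A,z,\eps)=\tr\log\big(|A-z|^2+\eps|z|^2\big),\qquad
\Phi(A,\eps)=\int S(A,z,\eps)\,m(dz).
\end{equation}
The factor $|z|^2$ will make our estimates uniform in $z$. The eigenvalues are encoded by $S(A,\cdot,0)$, whereas $*$-moments control $S(A,\cdot,\eps)$ for fixed $\eps>0$. Since $S$ increases with $\eps$, an upper bound at $\eps=0$ is automatic. What is missing is a matching lower bound on the single number $\Phi(A_t,0)$. It comes from the following estimate.

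\begin{theorem}[Shrinking the regularization]\label{thm.shrink}
Let $N\ge2$ and $0<h\le\min(t,\frac12)$. For any initial condition $B_0$ independent of $B$, with probability at least $1-e^{-N^{1/4}}$,
\[
\Phi\big(A_t,e^{-N^{5/4}}\big)\ \ge\ \Phi\big(A_{t-h},h^{4/3}\big)-33h^{1/3}-26N^{-1/4}.
\]
\end{theorem}

On the right, the regularization does not depend on $N$, so we can pass to the limit using moments. On the left, it is too small to matter for any matrix with $\tr|A|^2=O(1)$, even a Jordan block (Lemma \ref{lem.poly}(b)).

\subsubsection{Completing the square}
Let $\eps=\eps_s$ decrease with time, and put $p=\partial_\eps S$. This adds $-|\dot\eps|p$ to the drift of $S(A_s,z,\eps_s)$. But the It\^o correction contributes $\frac12\eps p^2$, and
\[
\tfrac12\eps p^2-|\dot\eps|p\ge-\frac{\dot\eps^2}{2\eps}
\]
whatever the value of $p$. So we never need to bound $p$, the quantity that detects small singular values. The quadratic variation of the martingale part grows at rate $O(N^{-2}(1+p))$, and the same square absorbs it. The remaining drift, which involves $\zeta$, is controlled by averaging over $z$.

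\subsubsection{Sources of the method}
As in \cite{BCKP}, the regularization comes from a short final stretch of the path. \'Sniady \cite{Sniady} used stochastic calculus to regularize Brown measure by additive Ginibre noise, through a comparison of singular value processes. Our formula \eqref{eq.Ito} is a finite-$N$ form of the Hamilton--Jacobi equations of \cite{DHK,HoZhong,HallHo}; see also \cite{BGNTW}. Completing the square along an arbitrary path is the easy half of the Hopf--Lax formula \cite[\S3.3]{Evans}. Time-dependent spectral parameters are familiar from the method of characteristics for local laws, e.g.\ \cite{vSW}. The reduction to one number is a local variant of the second-moment criterion of Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}. They treat polynomials in GUE matrices, using least singular value bounds for an auxiliary ensemble. The new ingredient here is Theorem \ref{thm.shrink}.

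\subsection{Free Multiplicative Brownian Motions}\label{sec.free}

Let $x,y$ be free semicircular Brownian motions in $(\A,\tau)$, with $x,y,b_0$ freely independent, and put $w=e^{\ii\theta}(\alpha x+\ii\beta y)$. The \textbf{free multiplicative Brownian motion} is the norm-continuous solution of the free It\^o equation $db=b\,dw+\frac\zeta2b\,dt$ with $b(0)=1$. We write $a_s=b_0b(s)$.

\begin{lemma}\label{lem.moments}
Under the hypotheses of Theorem \ref{thm.main}, almost surely $A_s$ converges in $*$-distribution to $a_s$ for every $s\in[0,t]$.
\end{lemma}

This is known \cite{Cebron,Kemp,BCC,BCKP}. We give a direct proof in Appendix \ref{app.moments}, so that our only outside inputs are the basic rules of classical and free stochastic calculus and the existence of Brown measure.

\subsection{Brown Measure and Hermitization}\label{sec.Brown}

For $a\in\A$, define $S(a,z,\eps)$ and $\Phi(a,\eps)$ by \eqref{eq.def} with $\tau$ in place of $\tr$. Brown \cite{Brown} showed that there is a unique compactly supported probability measure $\mu_a$, the \textbf{Brown measure} of $a$, such that
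\[
S(a,z,0)=\int\log|z-\lambda|^2\,\mu_a(d\lambda)\in[-\infty,\infty).
\]
In particular $S(a,\cdot,0)$ is locally integrable on $\C$, and in the sense of distributions
\begin{equation}\label{eq.Brown}
\mu_a=\frac1{4\pi}\Delta S(a,\cdot,0).
\end{equation}
In $(\M_N(\C),\tr)$, the Brown measure is the empirical law of eigenvalues.

\section{Preliminaries and Background}

We write $\|a\|_k=\tau[|a|^k]^{1/k}$, with $\tau=\tr$ for matrices; no expectation is taken. The operator norm is $\|a\|$.

\subsection{It\^o Calculus}

The process $W$ can be recovered from $B$, so it is independent of $B_0$. We use the filtration generated by $B_0$ and $W$. The process $A_s$ satisfies $dA=A\,dW+\frac\zeta2A\,ds$. For an adapted matrix process $C$, the covariance of $X$ and $Y$ gives
\begin{gather}
dW\,C\,dW=\zeta\tr(C)\,ds,\qquad dW\,C\,dW^*=dW^*\,C\,dW=\tr(C)\,ds,\label{eq.rules}\\
|\tr(C\,dW)|^2=N^{-2}\|C\|_2^2\,ds.\label{eq.qv}
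\end{gather}

Likewise $da=a\,dw+\frac\zeta2a\,ds$. We use three standard facts about free stochastic integrals \cite{BS,Nik}. They have trace zero. They obey the It\^o product rule, with the table \eqref{eq.rules} for $w$ and $\tau$. Finally, $\|\int c\,dw\|_2^2=\int\|c\|_2^2\,ds$. Since $a_s$ is bounded on $[0,t]$, the last fact gives
\begin{equation}\label{eq.holder}
\|a_t-a_{t-h}\|_2=O(h^{1/2})\qquad\text{as }h\downarrow0.
\end{equation}

\subsection{The Regularized Log Potential}

The two lemmas in this subsection are deterministic statements. Both use the bound
\begin{equation}\label{eq.kernel}
\int\frac{m(dz)}{|z-\lambda|}\le\int\frac{m(dz)}{|z|}=2\qquad(\lambda\in\C),
\end{equation}
which holds because $m\{|z-\lambda|<r\}\le m\{|z|<r\}$ for every $r$.

\begin{lemma}\label{lem.soft}
Let $a,a'\in\A$ and $0<\eps\le1$.
\begin{enumerate}
\item[(a)] $\Phi(a,\eps)$ is a nondecreasing convex function of $\log\eps$, and it tends to the finite limit $\Phi(a,0)$ as $\eps\downarrow0$.
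\item[(b)] $|\Phi(a,\eps)-\Phi(a',\eps)|\le2\eps^{-1/2}\|a-a'\|_2$.
\item[(c)] If $A^N\to a$ in $*$-distribution, then $S(A^N,\cdot,\eps)\to S(a,\cdot,\eps)$ in $L^1(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $r\mapsto\log(c+|z|^2e^r)$ is increasing and convex for each $c\ge0$. The limit follows from monotone convergence, since $S(a,\cdot,0)\in L^1(m)$.

(b) Put $T=a+r(a'-a)-z$ and $c=\eps|z|^2$. Then
\[
\frac d{dr}\tau[\log(T^*T+c)]=2\Ree\tau\big[(T^*T+c)^{-1}T^*(a'-a)\big].
\]
Since $\|(T^*T+c)^{-1}T^*\|\le\frac1{2\sqrt c}$, this is at most $\eps^{-1/2}|z|^{-1}\|a-a'\|_2$ in absolute value. Integrate over $r\in[0,1]$, and then over $z$ using \eqref{eq.kernel}.

(c) Fix $z\neq0$. The spectral measure of $|A^N-z|^2$ converges in moments to that of $|a-z|^2$. The latter has compact support, so the convergence is also weak. The function $r\mapsto\log(r+\eps|z|^2)$ is continuous on $[0,\infty)$, and it is uniformly integrable because the first moments are bounded. Thus $S(A^N,z,\eps)\to S(a,z,\eps)$. Dominated convergence applies, since for $|z|\le1$ Jensen's inequality gives
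\begin{equation}\label{eq.dom}
\log(\eps|z|^2)\le S(A,z,\eps)\le2\log(2+\|A\|_2)
\end{equation}
for every matrix $A$.
\end{proof}

\begin{lemma}\label{lem.poly}
For every $A\in\M_N(\C)$ and $0<\eps\le1$,
\begin{enumerate}
\item[(a)] $\int|\partial_zS(A,z,\eps)|\,m(dz)\le2$, where $\partial_z$ is the Wirtinger derivative;
\item[(b)] $\Phi(A,\eps)-\Phi(A,0)\le4(2+\|A\|_2)\,\eps^{1/(2N)}$.
\end{enumerate}
\end{lemma}

Part (a) reflects the known fact that $\partial_zS$ is the Cauchy transform of a probability measure; compare the regularized Brown measure in \cite{BSS}.

\begin{proof}
(a) Apply the Cauchy--Binet formula to the $2N\times N$ matrix with blocks $A-z$ and $\sqrt\eps\,zI$. It gives $e^{NS}=\sum_j|P_j(z)|^2$, where the minors $P_j$ are polynomials in $z$ of degree at most $N$. Let $P=\sum_jg_jP_j$, with $g_j$ independent standard complex Gaussians. For $z\ne0$,
\[
N\partial_zS=\frac{\E\big[P'(z)\overline{P(z)}\big]}{\E|P(z)|^2}=\E\left[\frac{P'(z)}{P(z)}\right].
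\]
To see the second equality, call the middle expression $c$. The centered complex Gaussian $P'(z)-cP(z)$ is uncorrelated with $P(z)$, hence independent of it, and $\E|P(z)|^{-1}<\infty$. Now $P'(z)/P(z)$ is a sum of at most $N$ terms $(z-\lambda)^{-1}$, one for each zero of $P$. So (a) follows from \eqref{eq.kernel} and Tonelli's theorem.

(b) Let $0<|z|\le1$ and $K=2+\|A\|_2$. The determinant $e^{NS(A,z,\eps)}$ is a polynomial in $\eps$ with nonnegative coefficients. By \eqref{eq.dom} at $\eps=1$, their sum is at most $K^{2N}$. Hence $e^{NS(A,z,\eps)}\le|\det(A-z)|^2+\eps K^{2N}$. Use $\frac1N\log(1+r^{2N})\le2\log(1+r)\le 2r$ for $r\ge0$, and then the AM--GM inequality. For $z$ not an eigenvalue this gives
\[
S(A,z,\eps)-S(A,z,0)\le\frac{2K\eps^{1/(2N)}}{|\det(A-z)|^{1/N}}
\le\frac{2K\eps^{1/(2N)}}N\sum_{j=1}^N\frac1{|z-\lambda_j(A)|}.
\]
Integrate using \eqref{eq.kernel}.
\end{proof}

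\section{Shrinking the Regularization}

\subsection{A Differential Inequality}

\begin{lemma}\label{lem.ito}
Let $s\mapsto\eps_s\in(0,1]$ be a deterministic $C^1$ function on $[t-h,t]$. There are a process $\hat p_s\ge0$ and a continuous real martingale $L_s$, with $L_{t-h}=0$, such that
\begin{align}
d\Phi(A_s,\eps_s)&\ge dL_s+\Big(\tfrac12\eps_s\hat p_s^{\,2}+\dot\eps_s\hat p_s-5\eps_s^{-1/2}\Big)ds,\label{eq.drift}\\
d\langle L\rangle_s&\le8N^{-2}(1+\hat p_s)\,ds.\label{eq.bracket}
\end{align}
\end{lemma}

\begin{proof}
Fix $z\ne0$, and put $Z=A_s/z$ and $M=Z-I$. Then
\[
S(A_s,z,\eps)=\log|z|^2+\tr\log(M^*M+\eps),\qquad dM=Z\,dW+\tfrac\zeta2Z\,ds.
\]
Set
\begin{gather*}
R=(M^*M+\eps)^{-1},\qquad\widetilde R=(MM^*+\eps)^{-1},\qquad Q=RM^*Z,\\
p=\tr R=\tr\widetilde R,\qquad q=\tr Q.
\end{gather*}
Direct differentiation, using $z\partial_zM=-Z$ and $\partial_zM^*=0$, gives
\begin{equation}\label{eq.pq}
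\partial_\eps S=p,\qquad z\,\partial_zS=1-q.
\end{equation}

Replacing $M$ by $M+E$ adds $H=M^*E+E^*M+E^*E$ to $M^*M$. To second order in $E$, this changes $S$ by $\tr(RH)-\frac12\tr(RHRH)$. Since $I-MRM^*=\eps\widetilde R$, the change is, to the same order,
\[
2\Ree\tr(RM^*E)+\eps\tr(RE^*\widetilde RE)-\Ree\tr(RM^*ERM^*E).
\]
It\^o's formula and \eqref{eq.rules} therefore give
\begin{equation}\label{eq.Ito}
dS=2\Ree\tr(Q\,dW)+\Big(\eps p\tr(Z^*\widetilde RZ)+\dot\eps p+\Ree\big[\zeta q(1-q)\big]\Big)ds.
\end{equation}

We need two bounds on these coefficients. First, $\widetilde R^{1/2}=\widetilde R^{1/2}Z-\widetilde R^{1/2}M$ and $\|\widetilde R^{1/2}M\|\le1$, so $p\le2\tr(Z^*\widetilde RZ)+2$. Since $\eps p\le1$, this yields
\begin{equation}\label{eq.square}
\eps p\tr(Z^*\widetilde RZ)\ge\tfrac12\eps p^2-1.
\end{equation}
Second, $Q=RM^*M+RM^*$, where $\|RM^*M\|\le1$ and $\|RM^*\|_2^2\le p$. Hence
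\begin{equation}\label{eq.Q}
|q|\le\|Q\|_2\le1+\sqrt p\le2\eps^{-1/2}.
\end{equation}

Now integrate \eqref{eq.Ito} against $m(dz)$. Its coefficients are bounded by a deterministic constant, uniformly in $z$ and $s$, so the stochastic Fubini theorem applies. Put $\hat p=\int p\,dm$ and $\widehat Q=\int Q\,dm$, and let $dL=2\Ree\tr(\widehat Q\,dW)$. By \eqref{eq.pq}, \eqref{eq.Q} and Lemma \ref{lem.poly}(a),
\[
\int|\zeta q(1-q)|\,dm\le2\eps^{-1/2}\int|\partial_zS|\,dm\le4\eps^{-1/2}.
\]
Together with \eqref{eq.square}, $\int p^2\,dm\ge\hat p^{\,2}$ and $1\le\eps^{-1/2}$, this proves \eqref{eq.drift}. Finally, $\|\widehat Q\|_2^2\le\int\|Q\|_2^2\,dm\le2(1+\hat p)$, so \eqref{eq.bracket} follows from \eqref{eq.qv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.shrink}}

Let $\kappa=N^{-3/2}$ and $\delta=e^{-N^{5/4}}$. Writing $u=t-s\in[0,h]$ for the remaining time, apply Lemma \ref{lem.ito} with
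\[
\eps_s=u^{4/3}+\kappa u+\delta.
\]
This is at most $1$ because $h\le\frac12$ and $N\ge2$.

The exponential martingale $\exp(-\sqrt NL_s-\frac N2\langle L\rangle_s)$ has mean at most $1$. By Markov's inequality, with probability at least $1-e^{-N^{1/4}}$,
\begin{equation}\label{eq.good}
L_t+\tfrac{\sqrt N}2\langle L\rangle_t\ge-N^{-1/4}.
\end{equation}
By \eqref{eq.bracket}, $\frac{\sqrt N}2d\langle L\rangle\le4\kappa(1+\hat p)\,ds$. Also $\dot\eps=-\frac43u^{1/3}-\kappa$ and $\kappa\le\eps^{-1/2}$. So \eqref{eq.drift} gives
\begin{align*}
d\Big(\Phi(A_s,\eps_s)-L_s-\tfrac{\sqrt N}2\langle L\rangle_s\Big)
&\ge\Big(\tfrac12\eps\hat p^{\,2}-\big(\tfrac43u^{1/3}+5\kappa\big)\hat p-9\eps^{-1/2}\Big)ds\\
&\ge-\bigg(\frac{(\frac43u^{1/3}+5\kappa)^2}{2\eps}+9\eps^{-1/2}\bigg)ds\\
&\ge-\Big(11u^{-2/3}+\frac{25\kappa^2}{\kappa u+\delta}\Big)ds.
\end{align*}
The second line completes the square in $\hat p$. The third uses $\frac12(\frac43u^{1/3}+5\kappa)^2\le2u^{2/3}+25\kappa^2$, together with $\eps\ge u^{4/3}$ and $\eps\ge\kappa u+\delta$. Since $\kappa h+\delta\le1$,
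\[
\int_0^h\Big(11u^{-2/3}+\frac{25\kappa^2}{\kappa u+\delta}\Big)du
\le33h^{1/3}+25\kappa\log\frac1\delta=33h^{1/3}+25N^{-1/4}.
\]
On the event \eqref{eq.good} we conclude that
\[
\Phi(A_t,\delta)\ge\Phi(A_{t-h},\eps_{t-h})-33h^{1/3}-26N^{-1/4}.
\]
The theorem follows because $\eps_{t-h}\ge h^{4/3}$ and $\Phi$ is nondecreasing in $\eps$. \qed

\section{Convergence of Eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textbf{Step 1: the limit $N\to\infty$.}
Fix $0<h\le\min(t,\frac12)$. By the Borel--Cantelli lemma, almost surely the inequality of Theorem \ref{thm.shrink} holds for all large $N$. By Lemma \ref{lem.moments}, $\|A_t\|_2$ is almost surely bounded in $N$. Lemma \ref{lem.poly}(b) then shows that the left side of that inequality is $\Phi(A_t,0)+O(e^{-N^{1/4}/2})$. The right side converges by Lemmas \ref{lem.moments} and \ref{lem.soft}(c). Thus, almost surely,
\begin{equation}\label{eq.step1}
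\liminf_{N\to\infty}\Phi(A_t,0)\ge\Phi(a_{t-h},h^{4/3})-33h^{1/3}.
\end{equation}

\textbf{Step 2: the limit $h\to0$.}
We use convexity to pass to larger regularizations, at which $a_{t-h}$ can be replaced by $a_t$. Since $\frac23=\frac13\cdot\frac43+\frac23\cdot\frac13$, Lemma \ref{lem.soft}(a) gives the first line below. Lemma \ref{lem.soft}(b) and \eqref{eq.holder} give the second:
\begin{align*}
\Phi(a_{t-h},h^{4/3})&\ge3\Phi(a_{t-h},h^{2/3})-2\Phi(a_{t-h},h^{1/3})\\
&=3\Phi(a_t,h^{2/3})-2\Phi(a_t,h^{1/3})+O(h^{1/6}).
\end{align*}
As $h\downarrow0$, the last line tends to the finite number $\Phi(a_t,0)$. Applying \eqref{eq.step1} along a sequence $h\downarrow0$, we obtain
\begin{equation}\label{eq.step2}
\liminf_{N\to\infty}\Phi(A_t,0)\ge\Phi(a_t,0)\qquad\text{almost surely.}
\end{equation}

\textbf{Step 3: Hermitization.}
Since $S$ is nondecreasing in $\eps$, the triangle inequality gives, for $0<\eps\le1$,
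\begin{align*}
\|S(A_t,\cdot,0)-S(a_t,\cdot,0)\|_{L^1(m)}\le{}&\big[\Phi(A_t,\eps)-\Phi(A_t,0)\big]+\big[\Phi(a_t,\eps)-\Phi(a_t,0)\big]\\
&+\|S(A_t,\cdot,\eps)-S(a_t,\cdot,\eps)\|_{L^1(m)}.
\end{align*}
By Lemma \ref{lem.soft}(c) and \eqref{eq.step2}, the limit superior of the right side is almost surely at most $2[\Phi(a_t,\eps)-\Phi(a_t,0)]$. This tends to $0$ with $\eps$. Hence $S(A_t,\cdot,0)\to S(a_t,\cdot,0)$ in $L^1(m)$ almost surely.

For each integer $r\ge1$, the same conclusion holds for the initial condition $B_0/r$. Since $S(a,rz,0)=\log r^2+S(a/r,z,0)$, it follows that almost surely $S(A_t,\cdot,0)\to S(a_t,\cdot,0)$ in $L^1_{\mathrm{loc}}(\C)$. On this event, \eqref{eq.Brown} gives $\int\psi\,d\mu_{A_t}\to\int\psi\,d\mu_{a_t}$ for all $\psi\in C_c^\infty(\C)$. Since $\mu_{A_t}$ and $\mu_{a_t}$ are probability measures, $\mu_{A_t}\to\mu_{a_t}$ weakly.
\end{proof}

\appendix

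\section{Convergence in $*$-Distribution}\label{app.moments}

We follow the usual method of moment equations, as in \cite{Biane,Kemp}.

\begin{proof}[Proof of Lemma \ref{lem.moments}]
For a word $v$ of length $|v|=n$ in one letter and its adjoint, put $f_v^N(s)=\tr v(A_s)$ and $f_v(s)=\tau[v(a_s)]$. Both equal $1$ for the empty word. Apply the It\^o product rule to $v(A_s)$. Each letter contributes a drift $\frac\zeta2f^N_v$ or $\frac{\bar\zeta}2f^N_v$. By \eqref{eq.rules} and its adjoint, each pair of letters contributes $1$, $\zeta$ or $\bar\zeta$ times a product of two traces of total length $n$. Thus
\begin{equation}\label{eq.system}
f_v^N(s)=f_v^N(0)+\int_0^s\sum_{|v'|+|v''|=n}c^v_{v',v''}\,f^N_{v'}(r)f^N_{v''}(r)\,dr+L_v^N(s),
\end{equation}
where the coefficients do not depend on $N$ and $L^N_v$ is a local martingale. By the free product rule, the functions $f_v$ satisfy the same equations without the last term.

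We first show that the martingales vanish in the limit. For the word $(A^*A)^n$, H\"older's inequality bounds the integrand in \eqref{eq.system} by $K_n\|A_r\|_{2n}^{2n}$, for a constant $K_n$. So $e^{-K_ns}\|A_s\|_{2n}^{2n}$ is a nonnegative local supermartingale. The event $\Omega_N=\{\|B_0\|_{2n}\le\|b_0\|_{2n}+1\}$ is determined at time $0$, and Fatou's lemma gives
\[
\E\big[\mathbf 1_{\Omega_N}\|A_s\|_{2n}^{2n}\big]\le e^{K_ns}(\|b_0\|_{2n}+1)^{2n}.
\]
For $|v|=n$, the differential $dL^N_v$ is a sum of $n$ terms $\tr(C\,dW)$ or $\tr(C\,dW^*)$. Each $C$ is a word of length $n$ in $A_s,A_s^*$, so $\|C\|_2^2\le\|A_s\|_{2n}^{2n}$. By \eqref{eq.qv} and Doob's inequality,
\[
\E\Big[\mathbf 1_{\Omega_N}\sup_{s\le t}|L_v^N(s)|^2\Big]=O(N^{-2}).
\]
This is summable in $N$, and almost surely $\Omega_N$ holds for all large $N$. Hence, almost surely, $\sup_{s\le t}|L_v^N(s)|\to0$ and $f^N_v(0)\to f_v(0)$ for every word $v$.

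On this event we prove by induction on $n=|v|$ that $f^N_v\to f_v$ uniformly on $[0,t]$. Let $D^N(s)=\max_{|v|=n}|f^N_v(s)-f_v(s)|$. The terms of \eqref{eq.system} with both $v'$ and $v''$ nonempty involve only shorter words, so they converge uniformly. The other terms are linear in the traces of length $n$. Therefore
\[
D^N(s)\le o(1)+K_n'\int_0^sD^N(r)\,dr
\]
uniformly in $s\le t$, for a constant $K_n'$. Gr\"onwall's inequality completes the induction.
\end{proof}

\end{document}
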